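\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\bH{{\mathbb H}}
\def\bD{{\mathbb D}}\def\bF{{\mathbb F}}\def\bT{{\mathbb T}}
\def\sH{{\mathsf H}}\def\sK{{\mathsf K}}\def\sM{{\mathsf M}}
\def\sQ{{\mathsf Q}}\def\sX{{\mathsf X}}\def\sY{{\mathsf Y}}
\def\cL{{\mathcal L}}\def\cP{{\mathcal P}}
\def\gA{{\mathfrak A}}\def\gB{{\mathfrak B}}\def\gR{{\mathfrak R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\large\bf Quantum theory over an arbitrary division ring: How Poincar\'e symmetry replaces Sol\`er's condition and selects the complex numbers}

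\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small{\bf Abstract}.
Moretti and Oppio proved that an elementary relativistic system with non-negative squared mass, described in a real or quaternionic Hilbert space, is equivalent to a complex one. The lattice axioms of quantum theory, however, only provide an orthomodular space over some division ring with involution. To arrive at $\bR$, $\bC$ or $\bH$ one usually adds Sol\`er's postulate that an infinite orthonormal sequence exists. We derive that postulate from Poincar\'e symmetry. In the first part of this work we consider an action of the Poincar\'e group on the lattice of an orthomodular space, non-trivial on the translations and not assumed to be continuous. We prove that the space is an infinite-dimensional real, complex or quaternionic Hilbert space in each of two situations. In the first, the action is unitary and the division ring has finite dimension over its centre; this includes all commutative fields. In the second, the division ring and the action are arbitrary, and the expectation values of some finite mixture of vectors are invariant under the rotations about an axis but not under all translations orthogonal to it. An example shows that some such hypothesis is needed. In the second part we deduce the reduction to a complex theory for elementary relativistic systems over these general scalars. For such systems each of the two hypotheses is necessary as well as sufficient for the space to be a Hilbert space.}

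\tableofcontents

\section{Introduction}

The scalars of a quantum theory are usually selected in two steps. Sol\`er's theorem leaves only $\bR$, $\bC$ and $\bH$, and the results of Moretti and Oppio \cite{MO1,MO2} then reduce elementary relativistic systems to the complex case. This work shows that the symmetry used in the second step can also perform the first.

\subsection{Generalised Hilbert spaces}

Let $\bD$ be a division ring, of any characteristic, with an involutive anti-automorphism $q\mapsto\overline q$. We write $\bF$ for the field of central elements fixed by the involution. We call $\bD$ {\bf centrally finite} if it has finite dimension over its centre, or equivalently over $\bF$.

\begin{definition}
A {\bf generalised Hilbert space}, or orthomodular space, is a right $\bD$-vector space $\sH$ with a map $\langle\cdot|\cdot\rangle:\sH\times\sH\to\bD$ such that

(a) $\langle x|yq+z\rangle=\langle x|y\rangle q+\langle x|z\rangle$ and $\langle y|x\rangle=\overline{\langle x|y\rangle}$;

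(b) the {\bf length} $N(x):=\langle x|x\rangle$ vanishes only for $x=0$;

(c) $\sH=\sM\oplus\sM^\perp$ for every subspace $\sM$ which is {\bf closed}, that is, $\sM=\sM^{\perp\perp}$.

\noindent The space is {\bf classical} if $\bD$ is $\bR$, $\bC$ or $\bH$ with the usual conjugation and the form is, up to sign, a Hilbert scalar product. It is {\bf separable} if every orthogonal family of non-zero vectors is countable.
\end{definition}

Throughout, $3\le\dim\sH\le\infty$. No order or topology is given on $\bD$. We denote by $\gB(\sH)$ the ring of linear maps that have an adjoint, and call {\bf unitary} the linear bijections preserving the form. A closed subspace $\sM$ is identified with its orthogonal projector $P_\sM\in\gB(\sH)$, and these form a complete orthomodular lattice $\cL(\sH)$. Its automorphisms are always required to preserve orthocomplements. A {\bf state} is a $\sigma$-additive probability measure $\mu:\cL(\sH)\to[0,1]$.

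The following elementary facts are used without comment. Finite-dimensional subspaces have orthogonal bases and are closed. Kernels of elements of $\gB(\sH)$ are closed, and so are finite orthogonal sums of closed subspaces. Closed subspaces $\sM\subset\sK$ with $\sK\cap\sM^\perp=\{0\}$ coincide.

\subsection{The coordinatisation problem and Sol\`er's condition}

By the work of Piron and of Maeda and Maeda \cite{Piron,MM}, an irreducible, complete, atomistic orthomodular lattice with the covering property and at least four orthogonal atoms is isomorphic to some $\cL(\sH)$. The space $\sH$ need not be classical, even in infinite dimension, as was shown by Keller \cite{Keller} and by Gross and K\"unzi \cite{GK}. Wilbur \cite{Wilbur} obtained classical spaces from an assumption on square roots in $\bD$. The general criterion is the following \cite{Soler,Holland}.

\medskip
\noindent{\bf [Sol\`er's theorem].} {\em A generalised Hilbert space containing an infinite orthogonal sequence of non-zero vectors of equal length is classical.}
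\medskip

Several authors have expressed this hypothesis through automorphisms. Holland \cite{Holland} postulates unitary maps between any two orthogonal atoms. Mayet \cite{Mayet} postulates an automorphism that fixes the atoms of a plane and maps some proposition strictly below itself. Further variants are found in \cite{AV,LV}. In these results the automorphisms are introduced for the purpose, and do not come from spacetime. Cassinelli and Lahti \cite{CL1,CL2} proposed to base Sol\`er's condition on the theory of symmetry, and pointed out that their reduction is only partial.

The results of \cite{MO1,MO2} start where Sol\`er's theorem ends. For a real or quaternionic Hilbert space carrying an irreducible representation of the Poincar\'e group with non-negative squared mass, they produce an invariant complex structure, unique up to sign (see also \cite{Gantner} for the quaternionic case). Their proofs use Stone's theorem and the polar decomposition, which are unavailable over a general $\bD$.

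\subsection{Main results of this work}

Let the Poincar\'e group act on $\cL(\sH)$ by automorphisms, with the translations acting non-trivially. We consider two alternative hypotheses.
\begin{itemize}
\item[{\bf (R1)}] $\bD$ is centrally finite and every transformation is induced by a unitary operator.
\item[{\bf (R2)}] There are finitely many vectors $x_i$ whose total expectation value $A\mapsto\sum_i\langle x_i|Ax_i\rangle$ is invariant under the rotations about the third axis, but not under all translations along the first two axes.
\end{itemize}
In (R2) nothing is required of $\bD$ or of the way the symmetries are implemented.

Our first result, Theorem \ref{first}, says that either hypothesis forces $\sH$ to be an infinite-dimensional classical Hilbert space. It uses no continuity, irreducibility or spectral condition. Corollary \ref{lattice} gives a version stated entirely in terms of the lattice. Example \ref{example} shows that the two hypotheses cannot both be omitted.

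Our second result, Theorem \ref{second}, extends the main theorems of \cite{MO2} from the quaternions to all centrally finite division rings and, under (R2), to all division rings. In the setting of \cite{MO1,MO2} both hypotheses hold automatically. The last step of the proof, from $\bR$ or $\bH$ to $\bC$, is taken from those papers. The new part is the exclusion of all other scalars.

The main tool is a substitute for the spectral theorem. The translations generate a commutative ring on which a rotation of odd order $n$ acts. From this ring we construct a closed subspace whose $n$ rotated copies are mutually orthogonal and fill the part of $\sH$ on which the translations act non-trivially. The construction is an operator form of the self-dual normal bases of odd-degree Galois extensions \cite{BL}. Letting $n$ grow, we obtain arbitrarily many orthogonal vectors of one fixed length. Under (R1) this last step relies on Pfister's lemma on sums of squares \cite{Pfister}.

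\section{Poincar\'e symmetry in generalised Hilbert spaces}

As in \cite{MO2}, $\cP:=SL(2,\bC)\ltimes\bR^4$ and $\Lambda$ is the covering map onto the proper orthochronous Lorentz group. We use the following subgroups.
\begin{itemize}
\item $\bT\subset SL(2,\bC)$ is the circle of diagonal unitary matrices. It covers the rotations about the third axis.
\item $\Gamma_n\subset\bT$ is the subgroup of odd order $n$, and $\Gamma$ is the union of these subgroups. The map $\Lambda$ is injective on $\Gamma$.
\item $\Pi\cong\bR^2$ is the group of translations along the first two spatial axes.
\end{itemize}
A {\bf representation} is a homomorphism of abstract groups $h:\cP\to\Aut(\cL(\sH))$. It is {\bf unitary} if every $h_g$ is induced by a unitary operator. Our commutator convention is $[A,B]:=ABA^{-1}B^{-1}$.

\subsection{Wigner's theorem and Born functionals}

Wigner's theorem holds in the following form (see \cite{Mayet} and \cite[Theorem 4.7]{PV}). Every automorphism of $\cL(\sH)$ is induced by an additive bijection $S$ of $\sH$ with
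\begin{equation}\label{wigner}
S(xq)=(Sx)\sigma(q),\qquad \langle Sx|Sy\rangle=\lambda\,\sigma(\langle x|y\rangle),
\end{equation}
where $\sigma$ is a ring automorphism of $\bD$ and $\lambda\neq0$. The map $S$ is unique up to the replacement $Sx\to(Sx)u$ with $0\ne u\in\bD$. If $S$ induces $h_g$, the formula $h_g(A):=SAS^{-1}$ therefore extends $h_g$ unambiguously to $\gB(\sH)$. Computing $\langle S(xq)|Sy\rangle$ in two ways gives
\begin{equation}\label{sigmabar}
\overline{\sigma(q)}\,\lambda=\lambda\,\sigma(\overline q).
\end{equation}
In particular $\lambda$ is central when $S$ is linear. Two linear maps inducing the same automorphism differ by a central scalar.

\begin{definition}
A {\bf Born functional} is a map $\omega:\gB(\sH)\to\bD$ of the form
\[
\omega(A)=\sum_{i=1}^m\langle x_i|Ax_i\rangle,\qquad x_1,\dots,x_m\in\sH .
\]
It is {\bf axial} for $h$ if $\omega\circ h_r=\omega$ for every $r\in\bT$, while $\omega\circ h_a\ne\omega$ for some $a\in\Pi$.
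\end{definition}

Thus (R2) asks for an axial Born functional. In ordinary quantum mechanics an example is given by a one-particle state with a sharp value of the angular momentum about the third axis.

\subsection{Unitary implementation}

\begin{proposition}\label{unitary}
A representation $h$ is unitary in each of the following cases.

{\bf (a)} For some $g\in SL(2,\bC)\setminus\{\pm I\}$, $h_g$ is induced by a linear map.

{\bf (b)} $h$ admits an axial Born functional.

{\bf (c)} $\sH$ is classical.
\end{proposition}

\begin{proof}
(a) The elements $g$ for which $h_g$ is induced by a linear map form a normal subgroup of $\cP$. It contains $SL(2,\bC)$, because $SL(2,\bC)/\{\pm I\}$ is simple as an abstract group. It then contains the translations $\Lambda(A)a-a$, which generate $\bR^4$, and so it is all of $\cP$. The multipliers $\lambda$ of linear maps are central and multiplicative, so a commutator of such maps is unitary. Every element of $\cP$ is a product of commutators, and the claim follows.

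(b) Let $\omega$ be axial, so that $\omega\neq0$. If $\sM$ is the span of the vectors $x_i$, then $\omega(A)=\omega(P_\sM AP_\sM)$. Hence $\omega$ is non-zero on some operator of the form $A_t:x\mapsto y\,t\,\langle z|x\rangle$, with $t\in\bD$. Fix these $y$ and $z$. Choose $r\in\bT\setminus\{\pm I\}$ and let $S$ and $\sigma$ correspond to $h_r$. The identity $\omega(A_t)=\omega(SA_tS^{-1})$ reads
\begin{equation}\label{gpi}
\sum_i a_i\,t\,b_i=\sum_i a_i'\,\sigma(t)\,b_i'\qquad\text{for all }t\in\bD,
\end{equation}
with $a_i=\langle x_i|y\rangle$, $b_i=\langle z|x_i\rangle$, $a_i'=\langle x_i|Sy\rangle$ and $b_i'=\sigma(\langle z|S^{-1}x_i\rangle)$. The two sides are not identically zero.

The additive maps $f:\bD\to\bD$ form a $\bD$-bimodule under $(qfq')(t):=qf(q't)$. For $b\ne0$ put $f_b(t):=tb$ and $f'_b(t):=\sigma(t)b$. Then $f_bq=qf_b$ and $f_b'q=\sigma(q)f_b'$, so $\bD f_b$ and $\bD f_b'$ are simple sub-bimodules. By (\ref{gpi}), a sum of bimodules of the first kind has non-zero intersection with a sum of bimodules of the second kind. Consequently there is an isomorphism $\bD f_b\to\bD f'_{b'}$ for some $b$ and $b'$. If it sends $f_b$ to $uf'_{b'}$, then $qu=u\sigma(q)$ for all $q$. The map $x\mapsto(Sx)u^{-1}$ is therefore linear, and (a) applies.

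(c) All ring automorphisms of $\bR$ and $\bH$ are inner, so in these cases $S$ can be chosen linear. For $\bC$, (\ref{sigmabar}) shows that $\sigma$ preserves $\bR$. It is then the identity or the conjugation, and $S^2$ is linear. In all cases (a) applies.
\end{proof}

\subsection{Removing the multipliers on a Euclidean subgroup}

\begin{proposition}\label{euclid}
If $h$ is unitary, there are homomorphisms $\Gamma\ni\gamma\mapsto R_\gamma$ and $\Pi\ni a\mapsto T_a$ into the unitary group of $\sH$ which induce $h_\gamma$ and $h_a$ and satisfy
\begin{equation}\label{cov}
R_\gamma T_aR_\gamma^{-1}=T_{\Lambda(\gamma)a}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a unitary $V_g$ inducing each $h_g$. The commutators $[V_g,V_{g'}]$ do not depend on these choices. The operators $V_\gamma$ with $\gamma\in\Gamma$ commute, since any two elements of $\Gamma$ lie in a cyclic subgroup.

We claim that the $V_a$ with $a\in\Pi$ commute too. The central scalar $\beta(a,b):=[V_a,V_b]$ is a character in each variable, is invariant under spatial rotations, and satisfies $\beta(b,a)=\beta(a,b)^{-1}$. If $a\perp b$, the rotation by $\pi$ about $a$ gives $\beta(a,b)^2=1$. The same holds for $b/2$, so $\beta(a,b)=1$. Apply this to the orthogonal vectors $se_1+te_2$ and $te_1-se_2$, where $e_1,e_2$ is the standard basis of $\Pi$. We obtain
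\[
1=\beta(se_1,te_1)\,\beta(se_2,te_2)=\beta(se_1,te_1)^2 .
\]
Halving $t$ gives $\beta(se_1,te_1)=1$, and the claim follows.

Suppose now that the operators $V_b$ commute for $b$ in a subgroup $B$, and that $wbw^{-1}=b^{-1}$ for all $b\in B$. Both factors of $[V_b,V_w]=V_b\,(V_wV_b^{-1}V_w^{-1})$ induce $h_b$. Hence $b\mapsto[V_b,V_w]$ is a homomorphism, and its value at $b$ induces $h_{b^2}$. Let $w$ cover the rotation by $\pi$ about the first axis and let $z\in\bT$ cover that about the third. Squaring is bijective on $\Gamma$ and on $\Pi$, so we may define
\[
R_{\gamma^2}:=[V_\gamma,V_w],\qquad T_{2a}:=[V_a,V_z].
\]
Relation (\ref{cov}) holds because $z$ commutes with $\Gamma$.
\end{proof}

\section{Wandering subspaces of rotations}

In this section $R_\gamma$ and $T_a$ are any unitary representations of $\Gamma$ and $\Pi$ satisfying (\ref{cov}). Define the closed subspaces
\[
\sH_0:=\{x\in\sH\:|\:T_ax=x\ \text{ for all }a\in\Pi\},\qquad \sH_1:=\sH_0^\perp .
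\]
Fix an odd integer $n$ which is invertible in $\bD$ and a generator $\gamma$ of $\Gamma_n$, and put $R:=R_\gamma$. A subspace is called {\bf invariant} if it is invariant under $R$ and all $T_a$. Both $\sH_0$ and $\sH_1$ are invariant. Indices $i,j,k$ in this section are read modulo $n$.

\begin{proposition}\label{tower}
There is a closed subspace $\sQ$ such that
\begin{equation}\label{dec}
\sH_1=\sQ\oplus R\sQ\oplus\cdots\oplus R^{n-1}\sQ
\end{equation}
is an orthogonal decomposition.
\end{proposition}

We need two lemmata. In both, $\sX\ne\{0\}$ is a closed invariant subspace of $\sH_1$, and $\gA$ is the commutative ring generated by the operators $T_a|_\sX$. This ring is closed under adjoints and carries the automorphism $\tau(A):=RAR^{-1}$.

\begin{lemma}\label{normalbasis}
There are selfadjoint elements $\Delta\neq0$ and $W_0,\dots,W_{n-1}$ of $\gA$ such that
\begin{equation}\label{selfdual}
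\tau(\Delta)=\Delta,\qquad \tau(W_j)=W_{j+1},\qquad \sum_kW_{i+k}W_{j+k}=\delta_{ij}\Delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
The ring $\gA$ has no non-zero nilpotents. Indeed, if $A^2=0$ and $B:=A^*A$, then $B^2=0$. Thus $N(Bx)=0$ for all $x$, so $B=0$, and then $N(Ax)=0$ for all $x$.

Since $\sX\not\subset\sH_0$, some $T_b-I$ is non-zero on $\sX$, and so lies outside a prime ideal of $\gA$. This gives a ring homomorphism $\phi$ from $\gA$ to an algebraically closed field $\Bbbk$ such that the character $\chi(a):=\phi(T_a)$ of $\Pi$ is non-trivial. Put $\chi_j:=\chi\circ\Lambda(\gamma)^j$. As $n$ is odd, the $2n$ plane rotations $\pm\Lambda(\gamma)^j$ are distinct. The difference of two distinct plane rotations is invertible. It follows that the $2n$ characters $\chi_j^{\pm1}$ are distinct.

For $a\in\Pi$ let $C_j(a):=\tau^j(T_a+T_{-a})$, and let $\Delta(a)$ be the determinant of the circulant matrix $(C_{i-j}(a))_{i,j}$. Then
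\[
\phi(\Delta(a))=\prod_\zeta\ \sum_j\zeta^j\big(\chi_j(a)+\chi_j(a)^{-1}\big),
\]
where $\zeta$ runs over the roots of $s^n-1$ in $\Bbbk$, counted with multiplicity. Each factor is a non-zero element of the group algebra of $\mathrm{Hom}(\Pi,\Bbbk^\times)$. That group is torsion-free because $\Pi$ is divisible, so its group algebra has no zero divisors. By the linear independence of characters, the product is a non-zero function of $a$. Fix $a$ with $\Delta:=\Delta(a)\neq0$, and write $C_j:=C_j(a)$.

The $C_j$ generate a ring $\gA_0$ of selfadjoint operators. Identify the circulant matrices over $\gA_0$ with $\gA_0[s]/(s^n-1)$, where $s$ is the cyclic shift. Transposition, denoted by $^\vee$, sends $s$ to $s^{-1}$. The adjugate of a circulant matrix is a polynomial in it, hence circulant. Put
\[
\theta:=\sum_jC_js^j,\qquad W:=\theta\,\adj(\theta^\vee).
\]
We have $\det\theta=\Delta$, $\tau(\theta)=s^{-1}\theta$ and $\tau(\theta^\vee)=s\theta^\vee$. Moreover $\det s=1$, since $n$ is odd. Therefore
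\[
\tau(\Delta)=\Delta,\qquad \tau(W)=s^{-2}W,\qquad WW^\vee=\Delta^2 .
\]
Again because $n$ is odd, we can write $W=\sum_jW_js^{2j}$ in a unique way. Comparing coefficients gives (\ref{selfdual}).
\end{proof}

\begin{lemma}\label{local}
$\sX$ contains a non-zero closed invariant subspace $\sY$ which is an orthogonal sum $\bigoplus_jR^j\sQ$ with $\sQ$ closed.
\end{lemma}

\begin{proof}
Let $\sY$ be the orthogonal complement in $\sX$ of the kernel of $\Delta$. It is closed and invariant, and it contains $\Delta\sX\ne\{0\}$. The selfadjoint operator $\Delta^2$ is injective on $\sY$, so $\sY\cap(\Delta^2\sY)^\perp=\{0\}$. Define
\[
\sM:=\{x\in\sY\:|\:Rx=x\},\qquad \sQ:=(W_0\sM)^{\perp\perp}\subset\sY .
\]
Then $R^j\sQ=(W_j\sM)^{\perp\perp}$. For $x,y\in\sM$ and $A\in\gA$ we have $\langle x|Ay\rangle=\langle x|\tau(A)y\rangle$. By (\ref{selfdual}),
\[
n\langle W_ix|W_jy\rangle=\sum_k\langle x|W_{i+k}W_{j+k}y\rangle=0\qquad\text{if }i\ne j .
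\]
So the spaces $R^j\sQ$ are mutually orthogonal. For $y\in\sY$ the vectors
\[
m_j:=\sum_kR^kW_jy=\sum_kW_{j+k}R^ky
\]
belong to $\sM$, and (\ref{selfdual}) gives $\sum_jW_jm_j=\Delta^2y$. The closed subspace $\bigoplus_jR^j\sQ$ of $\sY$ thus contains $\Delta^2\sY$, and hence equals $\sY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
By Zorn's lemma there is a maximal family of mutually orthogonal subspaces $\sY_\alpha=\bigoplus_jR^j\sQ_\alpha$ of $\sH_1$ of the kind described in Lemma \ref{local}. Put $\sQ:=(\bigcup_\alpha\sQ_\alpha)^{\perp\perp}$. The spaces $R^j\sQ$ are mutually orthogonal. The orthogonal complement of their sum in $\sH_1$ is $\sH_1\cap\bigcap_\alpha\sY_\alpha^\perp$. This space is closed and invariant, so it vanishes by Lemma \ref{local} and maximality.
\end{proof}

\section{Reduction to the real, complex and quaternionic cases}

\subsection{Orthogonal vectors of equal length}

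The subspace $\sQ$ depends on $n$, and a priori the lengths of its vectors could change with $n$. To apply Sol\`er's theorem we must find one length that occurs for all $n$. The next lemma, a form of Witt's extension theorem, shows that this is enough.

\begin{lemma}\label{witt}
Let $0\ne d\in\bD$. If $\sH$ contains arbitrarily large finite orthogonal families of vectors of length $d$, then $\sH$ is classical and infinite-dimensional.
\end{lemma}

\begin{proof} See Appendix \ref{app}. \end{proof}

We shall also use {\bf Pfister's lemma} \cite{Pfister}: {\em if $\nu$ is a power of $2$ and $t$ is a sum of $\nu$ squares in a field of characteristic not $2$, there is a $\nu\times\nu$ matrix $G$ over that field with $G^{\mathsf T}G=tI$.}

\begin{theorem}\label{first}
Let $\sH$ be a generalised Hilbert space over $\bD$, and let $h:\cP\to\Aut(\cL(\sH))$ be a group homomorphism which is non-trivial on the translations. Assume one of the following.

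{\bf (R1)} $\bD$ is centrally finite and $h$ is unitary.

{\bf (R2)} $h$ admits an axial Born functional.

\noindent Then $\bD$ is $\bR$, $\bC$ or $\bH$, and $\sH$ is an infinite-dimensional classical Hilbert space.
\end{theorem}

\begin{proof}
In both cases $h$ is unitary, by Proposition \ref{unitary}(b). Take $R_\gamma$ and $T_a$ from Proposition \ref{euclid}. We have $\sH_1\ne\{0\}$. Otherwise $h$ would be trivial on $\Pi$ and on its Lorentz transforms, which span $\bR^4$.

Proposition \ref{tower} applies to arbitrarily large $n$, namely to the powers of $3$ or to those of $5$. For $0\ne y\in\sQ$ and $\xi_1,\dots,\xi_n\in\bF$,
\[
N\Big(\sum_jR^jy\,\xi_j\Big)=N(y)\sum_j\xi_j^2 .
\]
Hence no non-trivial sum of squares vanishes in $\bF$. In particular $\bD$ has characteristic zero, and Proposition \ref{tower} applies to every odd $n$.

\medskip
{\em Case} (R2). Let $\omega=\sum_{i=1}^m\langle x_i|\cdot\,x_i\rangle$ be axial, and put $d:=\omega(P_{\sH_1})$. Take an odd $l$ with $n:=l^2\ge m$, and consider (\ref{dec}). The $x_i$ do not all lie in $\sH_0$, since $\omega$ is not invariant under $\Pi$. After replacing $\sQ$ by one of the $R^j\sQ$, we may therefore assume that the vectors $y_i:=P_\sQ x_i$ are not all zero. Invariance under rotations gives
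\[
d=\sum_{j=0}^{n-1}\omega(R^jP_\sQ R^{-j})=n\,\omega(P_\sQ)=l^2\sum_{i=1}^mN(y_i).
\]
Define
\[
z_k:=\sum_{i=1}^mR^{km+i}y_i\,l,\qquad 0\le k<\lfloor n/m\rfloor .
\]
All the exponents are distinct modulo $n$. So the $z_k$ are non-zero, mutually orthogonal and of length $d$, and in particular $d\ne0$. Since $d$ does not depend on $l$, Lemma \ref{witt} applies.

\medskip
{\em Case} (R1). Let $m:=\dim_\bF\bD$ and fix an odd $n_0\ge2m$. By Proposition \ref{tower} for $n_0$, there is a non-zero $x\in\sH_1$ fixed by $\Gamma_{n_0}$: sum the rotated copies of a non-zero vector of the wandering subspace. Put $d:=N(x)/n_0\neq0$.

Now take any odd $l\ge m$, and consider (\ref{dec}) for $n:=n_0l$. Write $x=\sum_{\gamma\in\Gamma_n}R_\gamma y_\gamma$ with $y_\gamma\in\sQ$. Since $x$ is fixed by $\Gamma_{n_0}$, the vector $y_\gamma$ is constant on each of the $l$ cosets of $\Gamma_{n_0}$. Thus
\[
d=\sum_{i=1}^lN(y_i)\qquad\text{for some }y_1,\dots,y_l\in\sQ .
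\]
Choose an orthogonal basis $(e_j)$ of the span of the $y_i$, and write $y_i=\sum_jy_{ij}$ with $y_{ij}\in e_j\bD$. For each $j$ the $\bF$-linear map
\[
L_j:\bF^l\to e_j\bD,\qquad L_j\xi:=\sum_iy_{ij}\xi_i ,
\]
has rank at most $m$. The dot product on $\bF^l$ is anisotropic, so $\bF^l$ has an orthogonal basis $f_{j1},\dots,f_{jl}$ with $L_jf_{ja}=0$ for $a>m$. Put
\[
t_{ja}:=f_{ja}\cdot f_{ja},\qquad u_{ja}:=(L_jf_{ja})\,t_{ja}^{-1}\in e_j\bD .
\]
The completeness relation $\sum_at_{ja}^{-1}f_{ja}f_{ja}^{\mathsf T}=I$ gives $\sum_iN(y_{ij})=\sum_at_{ja}N(u_{ja})$. Therefore
\begin{equation}\label{compress}
d=\sum_j\sum_{a=1}^mt_{ja}\,N(u_{ja}),
\end{equation}
where every $t_{ja}$ is a sum of $l$ squares in $\bF$.

Let $\nu$ be the power of $2$ with $l\le\nu<2l$. By Pfister's lemma there are $\nu\times\nu$ matrices $G^{ja}$ over $\bF$ with $(G^{ja})^{\mathsf T}G^{ja}=t_{ja}I$. Define
\[
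z_k:=\sum_j\sum_{a=1}^m\sum_{b=1}^\nu R^{(a-1)\nu+b}\,u_{ja}\,G^{ja}_{bk},\qquad k=1,\dots,\nu .
\]
Since $m\nu<2ml\le n$, different pairs $(a,b)$ give different summands of (\ref{dec}). For a fixed pair $(a,b)$, different values of $j$ give orthogonal vectors. Hence (\ref{compress}) yields $\langle z_k|z_{k'}\rangle=\delta_{kk'}d$. We have found $\nu\ge l$ orthogonal vectors of length $d$, with $l$ arbitrarily large, and Lemma \ref{witt} applies again.
\end{proof}

The following consequence makes no reference to vectors or scalars in its hypotheses.

\begin{corollary}\label{lattice}
Let $\cL$ be an irreducible, complete, atomistic orthomodular lattice with the covering property and at least four orthogonal atoms. Let $h:\cP\to\Aut(\cL)$ be a homomorphism. Suppose that there are distinct atoms $p,p'$ such that

{\bf (a)} every atom below $p\vee p'$ is fixed by $\bT$;

{\bf (b)} $p$ is not fixed by $\Pi$.

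\noindent Then $\cL$ is the lattice of an infinite-dimensional real, complex or quaternionic Hilbert space.
\end{corollary}

\begin{proof}
Write $\cL=\cL(\sH)$ and $p=x\bD$, and put $\omega:=\langle x|\cdot\,x\rangle$. For $r\in\bT$, a map $S$ inducing $h_r$ preserves every line of the plane $p\vee p'$. It therefore acts there as multiplication by a scalar, and we may normalise it to be the identity on that plane. Then $\sigma=\mathrm{id}$ and $\lambda=1$ in (\ref{wigner}), so $\omega\circ h_r=\omega$. If $a\in\Pi$ moves $p$, then $\omega(h_a(p^\perp))=N(h_a(p^\perp)x)\neq0$, whereas $\omega(p^\perp)=0$. So $\omega$ is axial and Theorem \ref{first} applies.
\end{proof}

\begin{remark}\label{rem}
{\bf (a)} The automorphism $\sigma$ in (\ref{wigner}) has a well-defined restriction to the centre of $\bD$. If $\bD$ is centrally finite, the Skolem--Noether theorem and Proposition \ref{unitary}(a) show that $h$ is unitary exactly when these restrictions are trivial. So unitarity in (R1) only says that spacetime transformations do not move the central scalars.

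{\bf (b)} Once Proposition \ref{euclid} is available, the proof uses only (\ref{cov}) and $\sH_1\ne\{0\}$. The upper unipotent matrices in $SL(2,\bC)$ form a plane on which $\Gamma$ acts faithfully by rotations, and their conjugates generate $SL(2,\bC)$. Hence, for centrally finite $\bD$, any non-trivial homomorphism from $SL(2,\bC)$ to the unitary group of $\sH$ already forces $\sH$ to be classical. This applies, for instance, to the de Sitter and anti-de Sitter groups in four dimensions.
\end{remark}

\subsection{A non-classical space with Poincar\'e symmetry}

Theorem \ref{first} fails if both (R1) and (R2) are dropped, even for irreducible actions over a commutative field.

\begin{example}\label{example}
Let $\Xi:=\cP/SU(2)$, a connected real-analytic manifold with an invariant measure. Let $\bD$ be the field of quotients of the ring of real-analytic functions on $\Xi$, with the trivial involution. Take $\sH:=\bD^5$ and $\langle f|f'\rangle:=\sum_if_if_i'$. The form is anisotropic and the dimension is finite, so $\sH$ is a generalised Hilbert space. It is not classical: if $\varphi$ changes sign, neither $\varphi$ nor $-\varphi$ is a square in the formally real field $\bD$.

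The Iwasawa decomposition gives a subgroup $B\supset\bR^4$ of $\cP$ and an analytic section $s:\Xi\to B$. Let $\rho$ be the irreducible orthogonal representation of $SU(2)$ on $\bR^5$, and set
\[
(S_gf)(\xi):=\rho\big(s(\xi)^{-1}g\,s(g^{-1}\xi)\big)\,f(g^{-1}\xi).
\]
These maps satisfy (\ref{wigner}) with $\lambda=1$ and $\sigma(\varphi)=\varphi\circ g^{-1}$. They define a representation $h$. Translations act by $f\mapsto f\circ g^{-1}$, so they act non-trivially on $\cL(\sH)$.

The representation has no invariant projector other than $0$ and $I$. Indeed, a projector $P$ is a matrix function on $\Xi$, analytic outside a closed null set, whose values are orthogonal projectors of constant rank. If $P$ is invariant, the set of points near which it extends analytically is invariant, and so is all of $\Xi$. Its value at the base point commutes with $\rho$, and is therefore $0$ or $I$.

Finally, every unit vector $\psi\in L^2(\Xi,\bR^5)$ defines a state $\mu_\psi(P):=\int_\Xi\psi^{\mathsf T}P\psi\,d\xi$. These states determine the order of $\cL(\sH)$. The functions $g\mapsto\mu_\psi(h_g(P))$ are continuous, because the formula for $S_g$ also defines a strongly continuous representation on $L^2(\Xi,\bR^5)$.
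\end{example}

\section{Generalised relativistic elementary systems (gRES)}

\subsection{Elementary systems over arbitrary scalars}

We first recall the result to be extended. A {\bf Wigner elementary relativistic system} (WRES) is a strongly continuous, irreducible unitary representation $U$ of $\cP$ on a separable classical Hilbert space, non-trivial on the translations. By \cite[Proposition 7.2]{MO2}, the last condition is equivalent to local faithfulness. Let $\gR_U$ be the von Neumann algebra generated by $U$, and let $\widetilde P_\mu$ be the anti-selfadjoint generators of the translations. On the G\r{a}rding domain put
\[
M_U^2:=-\widetilde P_0^2+\widetilde P_1^2+\widetilde P_2^2+\widetilde P_3^2 ,
\]
and let $\widetilde P_0=J_0|\widetilde P_0|$ be the polar decomposition. The following is contained in \cite[Theorem 4.3]{MO1} for $\bR$ and $\bC$, and in \cite[Theorem 7.10]{MO2} for $\bH$.

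\medskip
\noindent{\bf [Moretti--Oppio theorem].} {\em For a WRES with $M_U^2\ge0$, the operator $J_0$ belongs to $\gR_U\cap\gR_U'$ and satisfies $J_0^*=-J_0$ and $J_0^2=-I$. Up to sign it is the only such operator in $\gR_U'$. There are a complex Hilbert space $\sK$ and a $^*$-isomorphism of real algebras $\gR_U\to\gB(\sK)$ which sends $J_0$ to $\pm iI$ and $U$ to a complex WRES.}
\medskip

The next definition transfers the irreducibility and continuity requirements of \cite[Definition 8.4]{MO2} to general scalars. The lattices of observables allowed there are included, since by \cite[Theorem 6.2]{MO2} each of them is the full lattice of a classical Hilbert space.

\begin{definition}
A {\bf generalised relativistic elementary system} (gRES) is a separable generalised Hilbert space $\sH$ with a representation $h$, non-trivial on the translations, such that

(a) the only projectors fixed by all $h_g$ are $0$ and $I$;

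(b) $g\mapsto\mu(h_g(P))$ is continuous for every $P\in\cL(\sH)$ and every state $\mu$.
\end{definition}

We do not assume that any state exists. The following lifting result is known for the systems of \cite{MO1,MO2}, and we include the short proof.

\begin{lemma}\label{lift}
If $(\sH,h)$ is a gRES and $\sH$ is classical, then $h$ is induced by a unique strongly continuous unitary representation $U$ of $\cP$, and $U$ is a WRES.
\end{lemma}

\begin{proof} See Appendix \ref{app}. \end{proof}

\subsection{Reduction to the complex Hilbert space case}

\begin{theorem}\label{second}
Let $(\sH,h)$ be a gRES over an arbitrary division ring $\bD$ with involution.

\medskip\noindent
{\bf (a)} The conditions {\rm(R1)}, {\rm(R2)} and ``$\sH$ is classical'' are equivalent.

\medskip\noindent
Assume that they hold. Then $h$ is induced by a unique WRES $U$. If $M_U^2\ge0$, the following statements are true.

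\medskip\noindent
{\bf (b)} The system has a Poincar\'e invariant complex structure $J_0\in\gR_U\cap\gR_U'$, unique up to sign. It is equivalent to a complex WRES on a Hilbert space $\sK$, with $\gR_U$ isomorphic to $\gB(\sK)$ and the lattice of projectors of $\gR_U$ isomorphic to $\cL(\sK)$.

\medskip\noindent
{\bf (c)} If the symmetry determines all the propositions, in the sense that $\cL(\sH)\subset\gR_U$, then $\bD=\bC$.
\end{theorem}

\begin{proof}
(a) By Theorem \ref{first}, each of (R1) and (R2) implies that $\sH$ is classical. Conversely, let $\sH$ be classical. Then (R1) holds by Proposition \ref{unitary}(c).

To prove (R2), take $U$ from Lemma \ref{lift}. Let $\sH_1$ be the orthogonal complement of the vectors fixed by $U_a$ for all $a\in\Pi$. As in the proof of Theorem \ref{first}, $\sH_1\neq\{0\}$. Regard $\sH_1$ as a real Hilbert space. The circle $\bT$ acts continuously on it, so there is a $\bT$-invariant real subspace of dimension $m=1$ or $2$. Let $(x_i)_{i\le m}$ be a real-orthonormal basis of that subspace. Since $\bT$ acts on this basis by real orthogonal matrices, $\omega:=\sum_i\langle x_i|\cdot\,x_i\rangle$ is invariant under $\bT$.

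Suppose that $\omega$ were also invariant under $\Pi$, and let $\sM$ be the $\bD$-span of the $x_i$. From $\omega(I-P_\sM)=0$ we would get $\omega(I-P_{U_a\sM})=0$, and hence $U_a\sM=\sM$, for all $a\in\Pi$. The characters of $\Pi$ occurring in the complexification of the real space $\sM$ would form a finite set invariant under rotations. Only the trivial character could occur, which contradicts $\{0\}\ne\sM\subset\sH_1$. So $\omega$ is axial.

(b) This follows from Lemma \ref{lift} and the Moretti--Oppio theorem.

(c) The operator $J_0\in\gR_U'$ commutes with every projector, so it preserves every line and is a central scalar. Since $J_0^2=-I$, the centre of $\bD$ is not $\bR$. Hence $\bD=\bC$.
\end{proof}

\section{Conclusions}

Under either of the hypotheses (R1) and (R2), Poincar\'e symmetry supplies both the infinite dimension and the orthonormal sequence required by Sol\`er's theorem. For an elementary relativistic system it therefore leads from the lattice axioms to a complex Hilbert space, with non-negativity of the squared mass needed only in the last step. In particular, no non-classical orthomodular space over a commutative field carries a unitary action of $\cP$ with non-trivial translations, continuous or not.

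One case is not settled here: a unitary representation over a division ring of infinite dimension over its centre, with no axial Born functional assumed. Proposition \ref{tower} still holds in this case. It excludes every space with a valuation $v$ on $\bD$ having two properties: $v(N(x+y))=\min\{v(N(x)),v(N(y))\}$ for $x\perp y$, and each value of $v\circ N$ is shared by a bounded number of mutually orthogonal non-zero vectors. Indeed, one of the components of a fixed non-zero $x\in\sH_1$ in (\ref{dec}) has the same value as $x$, and so do its $n$ rotated copies. This rules out non-commutative analogues of Keller's space, but we have no proof for all $\bD$.

We also note that Example \ref{example} is continuous with respect to an order-determining family of states. We do not know whether continuity with respect to all states, when these separate the propositions, already implies (R2).

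\appendix
\section{Proof of some propositions}\label{app}

\noindent{\bf Proof of Lemma \ref{witt}}.
Let $x\ne y$ have the same length. Put $v:=x-y$ and $c:=\langle v|x\rangle$. Then $c+\overline c=N(v)\ne0$, so $c\ne0$. The linear map
\[
z\mapsto z-v\,c^{-1}\langle v|z\rangle
\]
preserves the form, because $\overline c^{\,-1}N(v)c^{-1}=c^{-1}+\overline c^{\,-1}$. It sends $x$ to $y$ and fixes every vector orthogonal to both.

Suppose that orthogonal vectors $e_1,\dots,e_k$ of length $d$ have been chosen. Take orthogonal vectors $f_1,\dots,f_{k+1}$ of length $d$. Applying at most $k$ of the above maps in succession, we obtain an isometry sending $f_i$ to $e_i$ for all $i\le k$. Let $e_{k+1}$ be the image of $f_{k+1}$. By induction we get an infinite orthogonal sequence of length $d$, and Sol\`er's theorem applies.

For the reader who prefers the orthonormal form of that theorem, the sequence is orthonormal for the form $d^{-1}\langle\cdot|\cdot\rangle$, which is Hermitian for the involution $q\mapsto d^{-1}\overline qd$. This involution is then the standard one on $\bR$, $\bC$ or $\bH$. It fixes $d$, so $d$ is real and the original space is classical. \hfill$\Box$

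\medskip
\noindent{\bf Proof of Lemma \ref{lift}}.
We may take the form positive. By Proposition \ref{unitary}(c), each $h_g$ is induced by a unitary $V_g$. Continuity with respect to vector states means, in particular, that $g\mapsto|\langle x|V_gy\rangle|$ is continuous for all $x,y$. If $\bD=\bC$, Bargmann's theorem \cite{Bargmann} states that such a ray representation of $\cP$ is induced by a strongly continuous unitary representation.

Let $\bD$ be $\bR$ or $\bH$, so that $V_g$ is unique up to sign, and let $g_n$ tend to the identity. For a unit vector $x$ put $q_n(x):=\langle x|V_{g_n}x\rangle$. Then $|q_n(x)|\to1$ and $V_{g_n}x-xq_n(x)\to0$. Let $x,y$ be orthonormal and let $p\in\bD$ with $|p|=1$. Applying the last relation to $x$, $y$ and $(x+yp)/\sqrt2$, we find
\[
q_n(y)p-p\,q_n(x)\to0 .
\]
Taking $p=1$ gives $q_n(y)-q_n(x)\to0$. Taking general $p$ then shows that the imaginary part of $q_n(x)$ tends to zero. Fix $x$ and choose the signs of the $V_{g_n}$ so that $q_n(x)\to1$. Then $V_{g_n}\to I$ strongly. Thus $g\mapsto\pm V_g$ is a continuous homomorphism into the quotient of the unitary group by $\{\pm I\}$. The quotient map is a covering and $\cP$ is simply connected, so this homomorphism lifts to a strongly continuous representation $U$.

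In all three cases, two representations inducing $h$ differ by a homomorphism from $\cP$ to an abelian group, which is trivial. Irreducibility of $U$ and its non-triviality on the translations follow from the same properties of $h$. \hfill$\Box$

\end{document}
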